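\documentclass[11pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sch}{\mathbb{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\rcone}{\widetilde{BS}{}^D_{k,k}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rank}{rank}
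\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}

\title[The Boij-S\"oderberg pairing for Grassmannians]
{A Short Proof of the Boij-S\"oderberg Pairing for Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ford and Levinson proved that an equivariant Betti table and the cohomology
table of a coherent sheaf on a Grassmannian pair to a point of the derived
Boij-S\"oderberg cone for square matrices. We prove this by counting
dimensions in long exact sequences. Each entry of the paired table is a number
of births plus a number of deaths, and a telescoping sum verifies Hall's
condition for matching births with deaths. No double complex, spectral
sequence or choice of basis is needed.

The description of the derived cone follows as a special case. To make the
argument self-contained, we also give an elementary proof that pure
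resolutions exist for square matrices.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Boij-S\"oderberg theory}
Up to scalar multiple, the Betti tables of finite-length graded modules over a
polynomial ring are described by linear inequalities. Eisenbud and Schreyer
\cite{ES} obtained these inequalities by pairing Betti tables with cohomology
tables of vector bundles on projective space. Eisenbud and Erman \cite{EE}
then derived them all from one pairing, whose values are Betti tables of
generically exact complexes over $\CC[t]$.

Ford, Levinson and Sam \cite{FLS,FL} developed an analogous theory for
Grassmannians, in which the coordinate ring of the square matrices takes the
place of $\CC[t]$. Our subject is the pairing theorem of \cite{FL}.

\subsection{The theory for Grassmannians}
Fix complex vector spaces $V,W$ of dimensions $k\le n$, and let
$R=R_{k,n}=\Sym(V\otimes W^*)$ be the coordinate ring of $\Hom(V,W)$. A
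\textbf{weight} is an integer sequence
$\lambda=(\lambda_1\ge\dots\ge\lambda_k)$, and $\Sch_\lambda(V)$ is the
irreducible representation of $GL(V)$ that it indexes. We write
$\lambda\subseteq\mu$ if $\lambda_j\le\mu_j$ for all $j$.

By a \textbf{free complex} we mean a bounded $GL(V)$-equivariant complex $F$ of
finitely generated modules
\[
F_p=\bigoplus_\lambda(\Sch_\lambda(V)\otimes R)^{\beta_{p,\lambda}},
\qquad d\colon F_p\to F_{p-1}.
\]
Its \textbf{Betti table} is $\beta(F)=(\beta_{p,\lambda})$, and its
\textbf{rank table} has entries $\beta_{p,\lambda}\dim\Sch_\lambda(V)$. It is
\textbf{minimal} if $d$ vanishes at the zero matrix. We call $F$
\textbf{admissible} if it is minimal and is exact on the open set of matrices
of rank $k$.

Let $\cS$ be the tautological subbundle on $Gr(k,W)$. The
\textbf{cohomology table} $\gamma(\cE)$ of a coherent sheaf $\cE$ has entries
\[
\gamma_{q,\lambda}=\dim H^q(\cE\otimes\Sch_\lambda(\cS)).
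\]

\begin{definition}[The cones]
The cones $BS^D_{k,n}$ and $\widetilde{BS}{}^D_{k,n}$ consist of the
nonnegative rational combinations of the Betti tables, respectively the rank
tables, of admissible complexes. The subcone $BS_{k,n}\subseteq BS^D_{k,n}$ is
generated by the minimal resolutions of Cohen-Macaulay modules whose support
is the locus of matrices of rank less than $k$. The cone $ES_{k,n}$ is
generated by the cohomology tables of coherent sheaves on $Gr(k,W)$.
\end{definition}

\subsection{Results of this paper}

\subsubsection{The pairing}
For a Betti table $\beta$ and a cohomology table $\gamma$, let
$\widetilde\Phi(\beta,\gamma)$ be the table with entries
\[
\varphi_{i,\lambda}=\sum_{p-q=i}\beta_{p,\lambda}\,\gamma_{q,\lambda}.
\]

\begin{theorem}[{\cite[Theorem 1.13]{FL}}]\label{thm:pairing}
The pairing $\widetilde\Phi$ maps $BS^D_{k,n}\times ES_{k,n}$, and hence also
$BS_{k,n}\times ES_{k,n}$, into $\rcone$.
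\end{theorem}

For $i\in\ZZ$ and $\lambda\subsetneq\mu$, the \textbf{pure table}
$P_i(\lambda,\mu)$ has a $1$ in positions $(i,\lambda)$ and $(i+1,\mu)$ and
zeros elsewhere. As in \cite{FL}, we obtain an integral statement.

\begin{theorem}[Decomposition into pure tables]\label{thm:matching}
If $F$ is admissible and $\cE$ is coherent, then
$\widetilde\Phi(\beta(F),\gamma(\cE))$ is a sum of pure tables.
\end{theorem}

In the language of \cite{FL}, this says that the \textbf{Betti graph} of the
table has a perfect matching. That graph has $\varphi_{i,\lambda}$ vertices in
position $(i,\lambda)$, each joined to all vertices in positions $(i+1,\mu)$
with $\lambda\subsetneq\mu$. To pass from Theorem~\ref{thm:matching} to
Theorem~\ref{thm:pairing}, one needs the pure tables to lie in $\rcone$.

\begin{proposition}[{\cite[Theorem 4.1]{FLS}}]\label{prop:pure}
Every pure table has a positive multiple that is the rank table of an
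admissible complex over $R_{k,k}$.
\end{proposition}

Ford and Levinson quote this from \cite{FLS}, where it is proved using the
Eisenbud-Fl{\o}ystad-Weyman resolutions, Weyman's geometric technique and the
Borel-Weil-Bott theorem. The appendix proves it by a dimension count. A reader
who accepts the same quotation can skip the appendix.

\subsubsection{The method, and earlier work}
The proof in \cite{FL} is the only one we know for $k>1$. It forms a \v Cech
double complex, splits its columns, and changes basis along its diagonals so
as to put an exact differential on the terms of the $E_1$ page. It checks that
this differential still lowers weights, and then extracts a matching from
nonvanishing minors. The reduction step is a form of the cancellation used for
connection matrices and in algebraic Morse theory; see \cite{TYP}, or
\cite[Proposition 3.8]{Mu} for a brief version for finite complexes.

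We construct no such differential. We add the summands of $F$ one weight at a
time, and count the hypercohomology classes that are born and that die at each
step. This bookkeeping is familiar from the Morse inequalities
\cite[\S5]{Mi} and from persistent homology \cite{ELZ}. The new step is
Lemma~\ref{lem:key}: the births and deaths satisfy the antichain inequalities
that \cite{FLS} proved for resolutions of length one. Passing from those
inequalities to pure tables by Hall's theorem is an idea of \cite{FLS}. Hall's
theorem has also been used to match barcodes, by Bjerkevik \cite{Bj}.

\begin{example}
Let $k=2$ and $n=3$. The quotient of $R$ by the maximal minors has
$\beta_{0,(0,0)}=1$, $\beta_{1,(1,1)}=3$ and $\beta_{2,(2,1)}=1$. Pairing with
$\cO(2)$ gives the entries $6$, $9$ and $3$ in these positions. At weight
$(0,0)$ six classes are born. At weight $(1,1)$ these six die, and three are
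born in the next degree. At weight $(2,1)$ those three die. Accordingly,
\[
\widetilde\Phi=6\,P_0\big((0,0),(1,1)\big)+3\,P_1\big((1,1),(2,1)\big).
\]
\end{example}

\subsection{Structure of the paper}
Section~\ref{sec:background} collects standard facts, and
Section~\ref{sec:pairing} proves the pairing theorem. The two short sections
after it recover the other general theorems of \cite{FL}, on square matrices
and on the Herzog-K\"uhl equations. Neither is needed for the pairing.

\section{Background}\label{sec:background}

\subsection{Maps of equivariant free modules}
The following is standard; compare \cite[\S3.1]{FLS}.

\begin{lemma}\label{lem:pieri}
A nonzero equivariant map $\Sch_\mu(V)\otimes R\to\Sch_\lambda(V)\otimes R$
exists if and only if $\lambda\subseteq\mu$. Its entries are forms of degree
$\sum_j(\mu_j-\lambda_j)$. In particular, the differential of a minimal free
complex sends summands of weight $\mu$ into the summands of weights
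$\lambda\subsetneq\mu$.
\end{lemma}

\begin{proof}
Such a map exists exactly when $\Sch_\mu(V)$ occurs in
$\Sch_\lambda(V)\otimes R=\Sch_\lambda(V)\otimes\Sym(V)^{\otimes n}$. By
Pieri's rule, this means that $\mu$ arises from $\lambda$ by adding $n$
horizontal strips, possibly empty. That forces $\lambda\subseteq\mu$.
Conversely, if $\lambda\subseteq\mu$, fill in the $k\le n$ rows one at a time
from the top. The action of the scalars in $GL(V)$ gives the degree.
\end{proof}

\subsection{Descent and hypercohomology}
The matrices of rank $k$ form a principal $GL(V)$-bundle over $Gr(k,W)$. A
free complex $F$ therefore descends to a complex $\cF$ of vector bundles, with
$\Sch_\lambda(\cS)$ in place of $\Sch_\lambda(V)\otimes R$. Fix a coherent
sheaf $\cE$, place $\cF_p$ in cohomological degree $-p$, and set
\[
\HH_i(F)=\HH^{-i}\big(Gr(k,W),\,\cE\otimes\cF\big).
\]
These spaces are finite-dimensional and have the following properties.
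\begin{itemize}
\item[(H1)] A short exact sequence of free complexes gives a natural long
exact sequence in $\HH_\bullet$.
\item[(H2)] If $F$ is exact on the matrices of rank $k$, then $\HH_i(F)=0$ for
all $i$.
\item[(H3)] If $F$ has zero differential, then
$\HH_i(F)=\bigoplus_{p-q=i}H^q(\cE\otimes\cF_p)$.
\end{itemize}
For (H1) and (H2), note that a bounded exact sequence of vector bundles is
locally split, so it stays exact after tensoring with $\cE$.

\subsection{Matchings}
We use Hall's theorem \cite{Ha} in this form: a finite bipartite graph whose
two sides have the same size has a perfect matching if every set of vertices
on one fixed side has at least as many neighbors as elements.

\section{Births, deaths and the pairing}\label{sec:pairing}

Fix an admissible complex $F$ and a coherent sheaf $\cE$. All weights in this
section range over the finite set of weights occurring in $F$.

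\subsection{Births and deaths}
Let $<$ be the lexicographic order, a total order refining $\subsetneq$. By
Lemma~\ref{lem:pieri}, the summands of $F$ of weight $<\lambda$, and those of
weight $\le\lambda$, form subcomplexes $F^{<\lambda}\subseteq F^{\le\lambda}$.
The quotient $F^\lambda$ consists of the summands of weight $\lambda$ and has
zero differential. Thus $\dim\HH_i(F^\lambda)=\varphi_{i,\lambda}$ by (H3),
and (H1) gives an exact sequence
\begin{equation}\label{eq:les}
\HH_{i+1}(F^\lambda)\xrightarrow{\partial_{i+1}}
\HH_i(F^{<\lambda})\xrightarrow{\ \iota\ }
\HH_i(F^{\le\lambda})\xrightarrow{\ \pi_i\ }
\HH_i(F^\lambda)\xrightarrow{\ \partial_i\ }
\HH_{i-1}(F^{<\lambda}).
\end{equation}

\begin{definition}
The numbers of \textbf{births} and \textbf{deaths} in position $(i,\lambda)$
are $a_{i,\lambda}=\rank\pi_i$ and $b_{i,\lambda}=\rank\partial_i$.
\end{definition}

Exactness at $\HH_i(F^\lambda)$ gives
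\begin{equation}\label{eq:split}
\varphi_{i,\lambda}=a_{i,\lambda}+b_{i,\lambda}.
\end{equation}
In passing from $F^{<\lambda}$ to $F^{\le\lambda}$, the dimension of $\HH_i$
changes by $a_{i,\lambda}-b_{i+1,\lambda}$. It starts at $0$, and by (H2) it
ends at $0$. Hence
\begin{equation}\label{eq:total}
\sum_\lambda a_{i,\lambda}=\sum_\lambda b_{i+1,\lambda}.
\end{equation}

\subsection{The antichain inequalities}

\begin{lemma}\label{lem:key}
Let $S$ be a set of weights, and let
$\Gamma=\{\lambda:\lambda\subsetneq\mu\text{ for some }\mu\in S\}$. Then, for
every $i$,
\[
\sum_{\lambda\in S}b_{i+1,\lambda}\le\sum_{\lambda\in\Gamma}a_{i,\lambda}.
\]
\end{lemma}

\begin{proof}
The set $\Gamma$ is closed downwards under $\subseteq$, so the summands of $F$
with weights in $\Gamma$ form a subcomplex $D$. Let
$I^{<\lambda}\subseteq\HH_i(F^{<\lambda})$ and
$I^{\le\lambda}\subseteq\HH_i(F^{\le\lambda})$ be the images of
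$\HH_i(D^{<\lambda})$ and $\HH_i(D^{\le\lambda})$. The map $\iota$ of
\eqref{eq:les} restricts to
\[
j_\lambda\colon I^{<\lambda}\to I^{\le\lambda}.
\]
We make three observations.
\begin{itemize}
\item[(a)] \emph{If $\lambda\in S$, then $\dim\ker j_\lambda=b_{i+1,\lambda}$.}
The differential of $F$ sends the summands of weight $\lambda$ into
$D^{<\lambda}$. These summands and $D^{<\lambda}$ therefore span a subcomplex
of $F^{\le\lambda}$, which is an extension of $F^\lambda$ by $D^{<\lambda}$.
By naturality, $\partial_{i+1}$ factors through $\HH_i(D^{<\lambda})$. So all
of $\ker\iota=\im\partial_{i+1}$ lies in $I^{<\lambda}$.

\item[(b)] \emph{If $\lambda\in\Gamma$, then
$\dim\coker j_\lambda\le a_{i,\lambda}$.}
Here $D^{\le\lambda}/D^{<\lambda}=F^\lambda$, so a class in
$\HH_i(D^{\le\lambda})$ that vanishes in $\HH_i(F^\lambda)$ comes from
$\HH_i(D^{<\lambda})$. Hence $\pi_i$ embeds $\coker j_\lambda$ in $\im\pi_i$.

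\item[(c)] \emph{If $\lambda\notin\Gamma$, then $\coker j_\lambda=0$}, since
$D^{<\lambda}=D^{\le\lambda}$.
\end{itemize}
Taken in order, the $j_\lambda$ are composable maps leading from $0$ to a
subspace of $\HH_i(F)=0$. The changes in dimension sum to zero, so
\[
\sum_{\lambda\in S}b_{i+1,\lambda}
\le\sum_\lambda\dim\ker j_\lambda
=\sum_\lambda\dim\coker j_\lambda
\le\sum_{\lambda\in\Gamma}a_{i,\lambda}.\qedhere
\]
\end{proof}

\subsection{The proofs of Theorems \ref{thm:matching} and \ref{thm:pairing}}

\begin{proof}[Proof of Theorem~\ref{thm:matching}]
Fix $i$. Form a bipartite graph with $a_{i,\lambda}$ left vertices labeled
$\lambda$ and $b_{i+1,\mu}$ right vertices labeled $\mu$, joined whenever
$\lambda\subsetneq\mu$. The sides have the same size by \eqref{eq:total}. A
set of right vertices whose set of labels is $S$ has at most
$\sum_{\mu\in S}b_{i+1,\mu}$ elements, and it has
$\sum_{\lambda\in\Gamma}a_{i,\lambda}$ neighbors. By Lemma~\ref{lem:key} and
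Hall's theorem there is a perfect matching.

Now add up the tables $P_i(\lambda,\mu)$, one for each matched pair, over all
$i$. The entry of the sum in position $(i,\lambda)$ is
$a_{i,\lambda}+b_{i,\lambda}$, which is $\varphi_{i,\lambda}$ by
\eqref{eq:split}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pairing}]
By Theorem~\ref{thm:matching} and Proposition~\ref{prop:pure}, the pairing
sends each pair of generators of the two cones into $\rcone$. The theorem
follows by bilinearity.
\end{proof}

\begin{remark}
An example at the end of \cite[\S5]{FL} shows that the differentials of a
spectral sequence can pair incomparable weights. The usual persistence pairing
of births with deaths can do so as well. Take vectors $y,y'$ in degree $0$
with labels $(1,1),(2,0)$, and vectors $x,x'$ in degree $1$ with labels
$(2,1),(3,0)$, and put $dx=y+y'$ and $dx'=y'$. Persistence in lexicographic
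order pairs $(1,1)$ with $(3,0)$. This is why we keep only the \emph{numbers}
of births and deaths, and let Hall's theorem choose the pairs.
\end{remark}

\section{Square matrices and the derived cone}\label{sec:square}

A set of weights is \textbf{convex} if it contains every weight that lies,
under $\subseteq$, between two of its elements. Given convex sets $S_i$ for
odd $i$, define $\Gamma_i$ for even $i$ as the set of weights that strictly
contain an element of $S_{i-1}$ or are strictly contained in an element of
$S_{i+1}$. The corresponding \textbf{convexity inequality} for a table $\tau$
is
\[
\sum_{i\text{ odd}}\ \sum_{\lambda\in S_i}\tau_{i,\lambda}
\le\sum_{i\text{ even}}\ \sum_{\lambda\in\Gamma_i}\tau_{i,\lambda}.
\]

\begin{corollary}[{\cite[\S4.2]{FL}}]
The cone $\rcone$ is generated by the pure tables. For a finitely supported
table $\tau$ of nonnegative integers, the following are equivalent:
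\begin{itemize}
\item[(i)] $\tau\in\rcone$;
\item[(ii)] $\tau$ satisfies the convexity inequalities, and
$\sum_{i,\lambda}(-1)^i\tau_{i,\lambda}=0$;
\item[(iii)] the Betti graph of $\tau$ has a perfect matching, that is, $\tau$
is a sum of pure tables.
\end{itemize}
\end{corollary}

\begin{proof}
When $n=k$ the Grassmannian is a point, and
$\widetilde\Phi(\beta(F),\gamma(\cO))$ is the rank table of $F$. So
Theorem~\ref{thm:matching} and Proposition~\ref{prop:pure} give the first
claim and (iii)$\Rightarrow$(i). Pure tables satisfy (ii), which gives
(i)$\Rightarrow$(ii).

Assume (ii). The Betti graph has equally many vertices in odd and even
degrees. Given a set of odd vertices, let $S_i$ be the convex hull of its
weights in degree $i$. Its neighbors are the vertices in positions
$(i,\lambda)$ with $\lambda\in\Gamma_i$, so Hall's condition holds and (iii)
follows.
\end{proof}

\section{The Herzog-K\"uhl equations}\label{sec:hk}

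Here we keep the K-theoretic approach of \cite[\S3]{FL}, and only note that
the splitting principle can replace its computation with binomial
coefficients. Let $M$ be a finitely generated equivariant module whose
generators have weights $\lambda\supseteq0$, and let $\beta$ be the Betti
table of its minimal resolution. Using Schur polynomials in
$t=(t_1,\dots,t_k)$, write
\[
f=\sum_{i,\lambda}(-1)^i\beta_{i,\lambda}\,s_\lambda(t)
=\sum_\mu c_\mu\,s_\mu(1-t).
\]
Up to scaling, the \textbf{equivariant Herzog-K\"uhl equations} are the
$\binom nk$ conditions $c_\mu=0$ for partitions $\mu$ with $\mu_1\le n-k$.

\begin{proposition}[{\cite[Theorem 1.5]{FL}}]
These equations hold if and only if the sheaf of $M$ on $Gr(k,W)$ is zero,
that is, $M$ is supported on matrices of rank less than $k$.
\end{proposition}

\begin{proof}
The group $K(Gr(k,W))$ is free of rank $\binom nk$, and the ring map
$\rho\colon s_\lambda\mapsto[\Sch_\lambda(\cS)]$ from symmetric polynomials
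onto it is surjective \cite{Ka}. The class of the sheaf of $M$ is $\rho(f)$.
It vanishes only if the sheaf does, as one sees from the Hilbert polynomial.

Pull back to the complete flag variety, which is injective on K-theory. There
the trivial bundle $W$ has a filtration by line bundles with classes
$t_1,\dots,t_n$, of which the first $k$ filter $\cS$. Taking exterior powers
shows that symmetric polynomials have the same value at $(t_1,\dots,t_n)$ as
at $(1,\dots,1)$. Thus $\prod_{j=1}^n(1-(1-t_j)u)=1$, and so
\[
\sum_{m\ge0}h_m(1-t_1,\dots,1-t_k)\,u^m=\prod_{j>k}\big(1-(1-t_j)u\big),
\]
where $h_m$ is the complete symmetric polynomial. Hence $\rho$ kills
$h_m(1-t)$ for $m>n-k$. By the Jacobi-Trudi formula it kills $s_\mu(1-t)$ for
$\mu_1>n-k$. The images of the other $\binom nk$ polynomials $s_\mu(1-t)$ then
generate $K(Gr(k,W))$, so they form a basis.
\end{proof}

\appendix
\section{The proof of Proposition \ref{prop:pure}}

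We use a matrix version of Hall's theorem. Statements of this kind are known
from the theory of noncommutative rank \cite{FR,IQS}; see \cite[\S2]{We}. We
give a direct proof, with an induction modeled on that of Halmos and Vaughan
\cite{HV}. Given a bilinear map $L\times A\to B$ of finite-dimensional complex
vector spaces and a subspace $U\subseteq A$, let $LU\subseteq B$ be the span
of the image of $L\times U$.

\begin{lemma}\label{lem:linear}
Let $x,y$ be positive integers such that $x\dim U\le y\dim LU$ for all
subspaces $U\subseteq A$, and let $N>(\dim A)^2$. Then a general
$Ny\times Nx$ matrix $T$ with entries in $L$ defines an injection
$A^{Nx}\to B^{Ny}$.
\end{lemma}

\begin{proof}
We induct on $a=\dim A$. Suppose that equality holds for some $U\ne0,A$. Then
the hypothesis passes to $L\times U\to LU$ and, by subtraction, to
$L\times A/U\to B/LU$. A general $T$ is thus injective on $U^{Nx}$ and on
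$(A/U)^{Nx}$, hence on $A^{Nx}$.

Otherwise, let $m$ be the dimension of the space of matrices, and consider the
pairs $(T,v)$ with $0\ne v\in A^{Nx}$ and $Tv=0$. Let $U$ be the span of the
components of $v$, and stratify the pairs by $r=\dim U$ and $s=\dim LU$. In a
given stratum, $v$ ranges over a set of dimension at most $r(a-r)+Nxr$. For
fixed $v$, the linear map $T\mapsto Tv$ has image $(LU)^{Ny}$. So the stratum
has dimension at most
\[
m+r(a-r)-N(ys-xr).
\]
This is at most $m$, because $ys-xr\ge1$ if $r<a$, and $ys-xr\ge0$ if $r=a$.
Since $v$ can be rescaled, the projection of each stratum to the space of
matrices has dimension less than $m$. A general $T$ avoids all of these
projections.
\end{proof}

We check the hypothesis by the invariance argument commonly used to show that
irreducible homogeneous bundles are semistable. For consecutive exterior
powers, the resulting statement about noncommutative rank appears in
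\cite{DM}.

\begin{proof}[Proof of Proposition~\ref{prop:pure}]
Let $\lambda\subsetneq\mu$, and put $A=\Sch_\mu(V)$, $B=\Sch_\lambda(V)$,
$x=\dim B$ and $y=\dim A$. Identify the vector space $W$ with $V$. An
equivariant map $A\otimes R\to B\otimes R$ is then a polynomial map
$f\colon\End(V)\to\Hom(A,B)$ such that
\[
f(Xg^{-1})=g\,f(X)\,g^{-1}\qquad\text{for all }g\in GL(V).
\]
Let $L\subseteq\Hom(A,B)$ be the space of values $f(1)$ of such maps. As
$f(1)$ determines $f$, Lemma~\ref{lem:pieri} gives $L\ne0$. Also $L$ is stable
under conjugation by $GL(V)$, because $X\mapsto f(g^{-1}X)$ is again
equivariant and takes the value $g f(1)g^{-1}$ at $1$. Since $B$ is
irreducible, $LA=B$.

Put $\delta(U)=x\dim U-y\dim LU$, so that $\delta(0)=\delta(A)=0$. From
$L(U+U')=LU+LU'$ and $L(U\cap U')\subseteq LU\cap LU'$ we get
\[
\delta(U+U')+\delta(U\cap U')\ge\delta(U)+\delta(U').
\]
The subspaces maximizing $\delta$ are therefore closed under sums. The largest
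of them is $GL(V)$-stable, so it is $0$ or $A$. Hence $\delta\le0$.

By Lemma~\ref{lem:linear} there is an equivariant map
$(A\otimes R)^{Nx}\to(B\otimes R)^{Ny}$ that is injective at the identity
matrix. Both modules have rank $Nxy$, so it is an isomorphism there, and by
equivariance at every invertible matrix. It is minimal by
Lemma~\ref{lem:pieri}. Placed in degrees $i+1$ and $i$, it is an admissible
complex with rank table $Nxy\,P_i(\lambda,\mu)$.
\end{proof}

\end{document}
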